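\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\p{\partial}
\def\e{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Finite free cumulants for reflection groups]
{Finite free cumulants for reflection groups and the theorem of Walsh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every finite Coxeter group with positive multiplicities a
canonical space of basic invariants, the cumulants. We show that, as the
multiplicities tend to infinity, the Dunkl convolution tends to the group law
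which adds the cumulants. In type $A$ this law is the finite free convolution,
which preserves real-rootedness by a theorem of Walsh. We prove the analogue of
Walsh's theorem in the types $I_2(m)$, $H_3$ and $F_4$ for all positive
multiplicities, and in every type for the addition of many small summands.
The multiplicative analogue fails in type $G_2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results of the paper}
Let $W$ be an irreducible finite reflection group on a Euclidean space $V$, and
let $J_k(x,\lambda)$ be its generalized Bessel function with multiplicity $k$.
R\"osler \cite{R} conjectured that for $k\geq0$ and $x,y\in V$ there is a
compactly supported probability measure $\mu^k_{x,y}$ such that
\begin{equation}\label{prod}
J_k(x,\lambda)J_k(y,\lambda)=\int_V J_k(z,\lambda)\,d\mu^k_{x,y}(z)
\quad\text{for all }\lambda .
\end{equation}
For the multiplicities of a symmetric space, $\mu^k_{x,y}$ is the law of the
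spectrum of a sum of two independent invariant random elements with spectra $x$
and $y$. For every $k\geq 0$, the moments of $\mu^k_{x,y}$ can be defined
without assuming the conjecture.

We study the limit $k\to\infty$. In type $A$, Gorin and Marcus \cite{GM} showed
that the moments tend to those of a single point $x\boxplus y$. This point is
the finite free convolution of Marcus, Spielman and Srivastava \cite{MSS}, and
it is real by a theorem of Walsh \cite{W}. The operation $\boxplus$ is
linearized by the finite free cumulants of Arizmendi and Perales \cite{AP}.
In type $B$, Xu \cite{X} obtained as the limit the rectangular convolution,
whose reality is due to Gribinski and Marcus \cite{GrM}. Here the ratio of the
short to the long multiplicity tends to a positive integer. These limit theorems
rest on explicit formulas for expected characteristic polynomials, and I know
of no earlier such theorem for the exceptional groups. The limiting flow of the
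Dunkl heat equation, which we use as a tool, is well known; see for
instance \cite{M,VW}.

Our results are the following.
\begin{enumerate}
\item For every $W$ and every $k>0$, the moments of $\mu^{Nk}_{x,y}$ tend, as
$N\to\infty$, to those of one point $x\boxplus y$ of the complexified orbit
space. The operation $\boxplus$ is the addition in a canonical system of basic
invariants (Theorem \ref{limit}).
\item For every $W$ and every $k>0$, the point
$x\boxplus y_1\boxplus\cdots\boxplus y_r$ is real whenever
$x,y_1,\dots,y_r$ are real and $\max|y_i|^2$ is at most a fixed fraction of
$\sum|y_i|^2$ (Corollary \ref{many}). There is no condition on $x$.
\item In the types $I_2(m)$, $H_3$ and $F_4$, the point $x\boxplus y$ is real
for all real $x,y$ and all $k>0$ (Theorem \ref{walsh}).
\end{enumerate}
The reality of $x\boxplus y$ is the limiting case of the conjecture
(Corollary \ref{nec}). Together with \cite{W,GrM}, (3) settles this case for all
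groups of rank at most three with constant multiplicity, and for $F_4$.

The result is not complete. For two arbitrary summands we do not prove reality
in the types $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ and $H_4$, and we do not treat
type $B$ beyond \cite{GrM}. Nor do we prove \eqref{prod} for any finite $k$.

The paper is arranged as follows. Section 2 recalls the Dunkl operators.
Section 3 introduces the cumulants, and Section 4 contains the limit theorem.
Section 5 proves (2). Sections 6 and 7 prove (3). Appendix A shows that the
analogous statement on the compact torus of type $G_2$ fails for some
multiplicities.

\section{Dunkl operators and $W$-invariants}

\subsection{The orbit space}
Let $n=\dim V$ and let $R_+$ be a system of positive roots, all of length $1$.
We identify $V$ with $V^*$ and write $s_\alpha$ for the reflection in $\alpha$.
Put $S=\RR[V]$, and let $\mathfrak m\subset S^W$ be the ideal of the invariants
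vanishing at $0$. The algebra $S^W$ is a polynomial algebra on homogeneous
\emph{basic invariants} of degrees $2=d_1<d_2\leq\cdots\leq d_n$. We put
$I(f,g)=\langle\grad f,\grad g\rangle$.

Let $X\simeq\RR^n$ be the set of $\RR$-algebra homomorphisms $S^W\to\RR$.
We identify $V/W$ with a closed subset $\Omega\subset X$, and we call the points
of $\Omega$ \emph{real}. The open chamber is mapped diffeomorphically onto a
dense open subset $\Omega^\circ$ of $\Omega$. The set
$\Omega\setminus\Omega^\circ$ is contained in the zero set of the discriminant
$\prod_{\alpha\in R_+}\alpha^2$. Hence $\Omega^\circ$ is a connected component
of the complement of this zero set in $X$.

\subsection{Dunkl operators}
We fix a $W$-invariant multiplicity $k=(k_\alpha)$ with all $k_\alpha>0$.
For $\xi\in V$ and $N>0$ we put
\[
\nabla_\xi=\sum_{\alpha\in R_+}k_\alpha\langle\alpha,\xi\rangle
\frac{1-s_\alpha}{\alpha},\qquad T_\xi=\p_\xi+N\nabla_\xi .
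\]
The $T_\xi$ are the Dunkl operators of multiplicity $Nk$. An index $i$ on
$\p$, $\nabla$ or $T$ refers to orthonormal coordinates $x_i$.
We use the following facts from \cite{D1,D2,H,O}.
\begin{enumerate}
\item[(a)] The $T_\xi$ commute and are $W$-equivariant.
\item[(b)] The form $[f,g]_N=(f(T)g)(0)$ on $S$ is symmetric and positive
definite.
\item[(c)] The operator $L=\frac12\sum_iT_i^2$ satisfies $[L,x_i]=T_i$.
On $S^W$ it equals $\frac12\Delta+ND$, where $\Delta$ is the Laplacian and
\begin{equation}\label{D}
D=\sum_{\alpha\in R_+}k_\alpha\frac{\p_\alpha}{\alpha}.
\end{equation}
\item[(d)] The function $J=J_{Nk}$ is entire, symmetric and $W$-invariant in
each variable. It satisfies $J(tx,\lambda)=J(x,t\lambda)$, $J(0,\lambda)=1$ and
$p(T)J(\cdot,\lambda)=p(\lambda)J(\cdot,\lambda)$ for $p\in S^W$.
\end{enumerate}
The operators $\nabla_\xi$ commute by (a). They are $S^W$-linear and vanish on
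$S^W$.

\subsection{Moments}
For $f\in S^W$ we put
\[
(M_Nf)(x,y)=f(T_\lambda)\bigl(J(x,\lambda)J(y,\lambda)\bigr)\big|_{\lambda=0}.
\]
By (d), $M_N$ is a degree-preserving map $S^W\to S^W\otimes S^W$. If
\eqref{prod} holds for the multiplicity $Nk$, then
$(M_Nf)(x,y)=\int f\,d\mu^{Nk}_{x,y}$.
Multiplication by $p$ is adjoint to $p(T)$ for the form in (b). Therefore
\begin{equation}\label{inter}
p(T_x)M_Nf=p(T_y)M_Nf=M_N(p(T)f),\qquad (M_Nf)(0,0)=f(0)
\end{equation}
for $p,f\in S^W$.

\section{Cumulants}

\subsection{Commuting derivations}
For a homogeneous $p\in S^W$ of degree $d>0$ we put
\begin{equation}\label{Dp}
D_pf=\frac1d\sum_i(\p_ip)(\nabla)\,\p_if\qquad(f\in S^W).
\end{equation}

\begin{prop}\label{der}
\begin{enumerate}
\item On $S^W$ we have $N^{1-d}p(T)\to D_p$ as $N\to\infty$.
In particular $D_{|x|^2}=2D$.
\item The $D_p$ are commuting derivations of $S^W$, and $D_p$ has degree $-d$.
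\item For $p,q$ of degree $d$, the constant $D_pq$ defines a positive definite
symmetric form on the degree $d$ part of $\mathfrak m/\mathfrak m^2$.
\end{enumerate}
\end{prop}
\begin{proof}
By Euler's identity and (a), we have
$p(T)f=\frac1d\sum_i(\p_ip)(T)\,\p_if$ for $f\in S^W$. This gives (1).
It follows that the $D_p$ preserve $S^W$ and commute. They are derivations
because the $\nabla_\xi$ are $S^W$-linear.

We prove (3). The form $D_pq=\lim N^{1-d}[p,q]_N$ is symmetric and positive
semidefinite. It vanishes for $q\in\mathfrak m^2$, since $D_p$ is a derivation.
It remains to show that $D_pp=0$ implies $p\in\mathfrak m^2$.

Put $[f,g]_\infty=(f(\nabla)g)(0)$. In degree $e$ this is the limit of
$N^{-e}[f,g]_N$, so it is symmetric and positive semidefinite. We claim that its
radical is contained in $\mathfrak mS$, and we use induction on the degree.
Let $f$ be a homogeneous element of the radical of positive degree. The
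$\nabla_if$ lie in the radical, hence in $\mathfrak mS$. Thus
\[
\sum_{\alpha\in R_+}k_\alpha(1-s_\alpha)f=\sum_ix_i\nabla_if\in\mathfrak mS.
\]
The element $\sum k_\alpha(1-s_\alpha)$ is invertible on every finite
dimensional $W$-module without invariants, and $S/\mathfrak mS$ has no
invariants of positive degree. So $f\in\mathfrak mS$, as claimed.

Now $D_pp=\frac1d\sum_i[\p_ip,\p_ip]_\infty$. If this vanishes, then all
$\p_ip$ lie in $\mathfrak mS$. By Euler's identity $p=\sum q_jh_j$ with
$q_j\in\mathfrak m$ and $h_j(0)=0$. Averaging over $W$ gives
$p\in\mathfrak m^2$.
\end{proof}

\begin{defn}
An element $f\in\mathfrak m$ is a \emph{cumulant} if $D_pf$ is constant for
every $p$.
\end{defn}

\begin{prop}\label{basis}
The cumulants form a graded vector space of dimension $n$. Every homogeneous
basis $\kappa_1,\dots,\kappa_n$ of it is a set of basic invariants, and there
are basic invariants $p_1,\dots,p_n$ with $D_{p_j}=\p/\p\kappa_j$.
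\end{prop}
\begin{proof}
Let $p_1,\dots,p_n$ be any basic invariants. The matrix $(D_{p_i}p_j)$ is block
triangular with respect to the degrees. Its diagonal blocks are constant and
invertible by Proposition \ref{der}(3). So the $D_{p_i}$ form a basis of the
$S^W$-module of derivations. They commute, hence the dual $1$-forms are closed.
Integrating these forms, we obtain invariants $\kappa_j$ of degrees $d_j$ with
$D_{p_i}\kappa_j=\delta_{ij}$. They are independent modulo $\mathfrak m^2$, so
they are basic invariants.

By Proposition \ref{der}(1) we have $D_p=0$ for $p\in\mathfrak m^2$. Hence the
cumulants are exactly the linear combinations of the $\kappa_j$. A change of
the homogeneous basis is matched by the dual change of the $p_j$.
\end{proof}

We always take $\kappa_1=|x|^2$. Then $D=2\gamma\,\p/\p\kappa_1$, where
$\gamma=\sum_{\alpha\in R_+}k_\alpha$.

\subsection{Cumulants and the bilinear form}
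A homogeneous cumulant of degree greater than $2$ lies in $\ker D$. This
determines the cumulants in the types $I_2(m)$ and $H_3$. In type $F_4$ we also
need the following formula.

\begin{prop}\label{metric}
Let $p,f\in S^W$ be homogeneous, with $Dp=Df=0$ and $\deg p=d>0$. Then
$d!\,D_pf=D^{d-1}I(p,f)$.
\end{prop}
\begin{proof}
By (a) and (c) we have Heckman's identity $(\ad L)^dp=d!\,p(T)$ \cite{H}.
On $S^W$ the operator $[L,p]=I(p,\cdot)+\frac12(\Delta p)$ does not depend on
$N$. Taking the coefficient of $N^{d-1}$, we get
\[
d!\,D_pf=\bigl((\ad D)^{d-1}[L,p]\bigr)f
=D^{d-1}I(p,f)+\tfrac12f\,D^{d-1}\Delta p .
\]
The polynomial $D^{d-1}\Delta p$ has negative degree, so it is zero.
\end{proof}

\section{The limit of the Dunkl convolution}

\begin{defn}
For $x,y\in X$ we define $x\boxplus y\in X$ by requiring
$\kappa(x\boxplus y)=\kappa(x)+\kappa(y)$ for every cumulant $\kappa$.
\end{defn}

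This is a commutative group law on $X$. It does not change if $k$ is multiplied
by a positive constant, and it commutes with dilations.

\begin{thm}\label{limit}
For $f\in S^W$ and $x,y\in V$ we have
\[
\lim_{N\to\infty}(M_Nf)(x,y)=f(x\boxplus y).
\]
\end{thm}
\begin{proof}
We may assume that $f$ is homogeneous, of degree $e$. Take the $p_j$ of
Proposition \ref{basis} and put $K_j=N^{1-d_j}p_j(T)$. On the degree $e$ part of
$S^W\otimes S^W$ consider the linear map
\[
\Phi_N:F\longmapsto\bigl((K_x^aK_y^bF)(0,0)\bigr)_{a,b},
\]
where $a,b$ run over the multi-indices with $\sum_jd_j(a_j+b_j)=e$.
By Proposition \ref{der}(1), $\Phi_N$ tends to the map $\Phi_\infty$ which takes
the derivatives of $F$ at the origin in the coordinates $\kappa(x),\kappa(y)$.
This map is an isomorphism. By \eqref{inter},
\[
\Phi_N(M_Nf)=\bigl((K^{a+b}f)(0)\bigr)_{a,b}\longrightarrow
\bigl((\p_\kappa^{a+b}f)(0)\bigr)_{a,b}=\Phi_\infty\bigl(f(x\boxplus y)\bigr).
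\]
Since $\Phi_N^{-1}\to\Phi_\infty^{-1}$, the theorem follows.
\end{proof}

\begin{rmk}
The same proof applies to any multiplicities $k_N$ with $k_N/N\to k$.
So $\boxplus$ is the operation found in \cite{GM} in type $A$, and in \cite{X}
in type $B$.
\end{rmk}

\begin{cor}\label{nec}
If \eqref{prod} holds for the multiplicity $Nk$ for arbitrarily large $N$, then
$\Omega\boxplus\Omega\subset\Omega$.
\end{cor}
\begin{proof}
Apply Theorem \ref{limit} to $f=\sum_j(\kappa_j-\kappa_j(x\boxplus y))^2$.
We get $\int f\,d\mu^{Nk}_{x,y}\to0$, and $\Omega$ is closed.
\end{proof}

\section{Reality for an arbitrary group}

\begin{thm}\label{cone}
There is a constant $\eta>0$, depending only on $W$, $k$ and the basis
$\kappa_j$, with the following property. If $y\in X$ satisfies $\kappa_1(y)>0$
and $|\kappa_j(y)|\leq\eta\,\kappa_1(y)^{d_j/2}$ for all $j\geq2$, then
$\Omega\boxplus y\subset\Omega$.
\end{thm}
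\begin{proof}
We identify $\Omega^\circ$ with the open chamber. For $z$ in it we put
\[
m=\min_{\alpha\in R_+}\alpha(z),\qquad
v=\sum_{\alpha\in R_+}\frac{k_\alpha\alpha}{\alpha(z)},\qquad
\psi=|v|^{-2}.
\]
The letter $C$ denotes constants which depend only on the data in the statement.
Pairing $v$ with a fixed vector of the open chamber shows that
$C^{-1}\leq m|v|\leq C$. It follows that $|\grad\psi|\leq Cm$.

The derivation $D$ is the vector field $v$, and
$|v|^2=\sum k_\alpha\alpha(v)/\alpha(z)$. By the Cauchy--Schwarz inequality,
\[
D\psi=\frac{2}{|v|^4}\sum_{\alpha\in R_+}k_\alpha
\frac{\alpha(v)^2}{\alpha(z)^2}\geq\frac2\gamma,
\qquad\text{that is,}\qquad \frac{\p\psi}{\p\kappa_1}\geq\gamma^{-2}.
\]
Each $\nabla_\xi$ is a combination of reflections and of divisions by one root.
Moreover $|\grad f|$ is constant on $W$-orbits for $f\in S^W$. So \eqref{Dp}
gives $|D_pf(z)|\leq Cm^{1-d}|\grad f(z)|$ for $p=p_j$ and $d=d_j$. Hence the
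vector field $\p/\p\kappa_j$ has length at most $Cm^{1-d_j}$, and
\[
\left|\frac{\p\psi}{\p\kappa_j}\right|\leq C\psi^{1-d_j/2}.
\]

We may assume that $\kappa_1(y)=1$. Let $x\in\Omega^\circ$, and define
$z(t)\in X$ by $\kappa_j(z(t))=\kappa_j(x)+t^{d_j}\kappa_j(y)$. Let $[0,t_0)$ be
the largest interval on which $z(t)\in\Omega^\circ$. We have
$\psi>t^2/(2\gamma^2)$ at $t=0$. At a first time of equality we would have
\[
\frac{d\psi}{dt}=\sum_jd_jt^{d_j-1}\kappa_j(y)\frac{\p\psi}{\p\kappa_j}
\geq t\,(2\gamma^{-2}-C\eta)>t\gamma^{-2}
\]
for small $\eta$, which is impossible. If $t_0$ were finite, $z(t)$ would
therefore stay bounded and away from the walls as $t\to t_0$. So $t_0=\infty$,
and $x\boxplus y=z(1)$ is real. The case $x\in\Omega$ follows by continuity.
\end{proof}

\begin{cor}\label{many}
There is $\e=\e(W,k)>0$ such that $x\boxplus y_1\boxplus\cdots\boxplus y_r$ is
real for all $x,y_1,\dots,y_r\in V$ with
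$\max_i|y_i|^2\leq\e\sum_i|y_i|^2$.
\end{cor}
\begin{proof}
Put $y=y_1\boxplus\cdots\boxplus y_r$. Then
$|\kappa_j(y)|\leq C\sum_i|y_i|^{d_j}\leq C\e^{d_j/2-1}\kappa_1(y)^{d_j/2}$,
and $d_j>2$ for $j\geq2$.
\end{proof}

\section{The theorem of Walsh for $I_2(m)$ and $H_3$}

This section and the next one are devoted to the following theorem.

\begin{thm}\label{walsh}
Let $W$ be of type $I_2(m)$ $(m\geq3)$, $H_3$ or $F_4$. Then
$\Omega\boxplus\Omega\subset\Omega$ for every positive multiplicity $k$.
\end{thm}

We write $A=|x|^2$. Given real points $x,y\neq0$, we denote the values of an
invariant $F$ at $x$, $y$ and $x\boxplus y$ by $F_1$, $F_2$ and $F$.

\subsection{Dihedral groups}
Let $V=\CC$ with coordinate $\zeta$, and $B=\mathrm{Re}\,\zeta^m$. Then $\Omega$
is given by $A\geq0$ and $|B|\leq A^{m/2}$. For odd $m$ we have $DB=0$ for
reasons of degree, and we put $\sigma=0$. For even $m$, let $k'$ and $k''$ be
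the multiplicities of the mirrors on which $B=A^{m/2}$ and $B=-A^{m/2}$. Then
\[
DA=m(k'+k''),\qquad DB=\tfrac12m^2(k''-k')A^{m/2-1},
\]
and we put $\sigma=(k''-k')/(k''+k')$. In both cases $b=B-\sigma A^{m/2}$ is a
cumulant and $|\sigma|<1$. The functions
$A^{m/2}\pm B=(1\pm\sigma)A^{m/2}\pm b$ are superadditive in $(A,b)$ for
$A\geq0$. This proves the theorem for $I_2(m)$.

\subsection{Cumulants for $H_3$}
We may take $k=1$. On $V=\RR\times\CC$, with $A=t^2+|\zeta|^2$, we use Klein's
basic invariants \cite{K}
\begin{align*}
B&=8t^4|\zeta|^2-2t^2|\zeta|^4+|\zeta|^6-2t\,\mathrm{Re}\,\zeta^5,\\
C&=320t^6|\zeta|^4-160t^4|\zeta|^6+20t^2|\zeta|^8+6|\zeta|^{10}
+2\,\mathrm{Re}\,\zeta^{10}\\
&\qquad-8t\,(32t^4-20t^2|\zeta|^2+5|\zeta|^4)\,\mathrm{Re}\,\zeta^5 .
\end{align*}
Five of the fifteen mirrors contain the axis $\zeta=0$. Expanding at $t=1$, we
find $DB=80+O(|\zeta|)$ and $DC=6400|\zeta|^2+O(|\zeta|^3)$. Since $DB$ and $DC$
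are invariants of degrees $4$ and $8$,
\[
DA=30,\qquad DB=80A^2,\qquad DC=800AB.
\]
Hence the cumulants are spanned by $A$ and
\[
b=B-\tfrac89A^3,\qquad c=C-\tfrac{40}3A^2B+\tfrac{64}9A^5 .
\]

After a dilation and an exchange of $x$ and $y$, we may assume that
$A_1=\theta$ and $A_2=\e$, with $\theta+\e=1$ and $0<\e\leq\frac12$. Then $A=1$
and
\begin{equation}\label{lawH}
\begin{split}
B&=B_1+B_2+\tfrac83\theta\e,\\
C&=C_1+C_2+\tfrac{40}3\bigl((1-\theta^2)B_1+(1-\e^2)B_2\bigr)
+\tfrac{320}9\theta^2\e^2 .
\end{split}
\end{equation}

\subsection{Real points for $H_3$}
On the mirror $\zeta\in\RR$ put $u=\zeta^2-2t\zeta$. There we have
$B=u^2(2A-u)$ and $C=u^4(20A-12u)$. For $A=1$ the range of $u$ is
$[1-\tau,\tau]$, where $\tau=(1+\sqrt5)/2$. All mirrors are conjugate. So the
section $A=1$ of $\Omega$ is the closed region bounded by the Jordan curve
\[
(B,C)=(2u^2-u^3,\ 20u^4-12u^5),\qquad 1-\tau\leq u\leq\tau,
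\]
whose two ends meet at $(1,4)$.

Put $\varphi_B(u)=8u^5-20u^4+20Bu^2$, so that
$\varphi_B'(u)=40u(u^3-2u^2+B)$. For $0\leq B\leq\frac{32}{27}$ we define
\[
C_-(B)=\max_{u\leq0}\varphi_B(u),\quad
C_0(B)=\max_{0\leq u\leq4/3}\varphi_B(u),\quad
C_+(B)=\min_{u\geq4/3}\varphi_B(u).
\]
The arcs $u\leq0$, $0\leq u\leq\frac43$ and $u\geq\frac43$ of the curve lie on
the graphs of these functions, and each graph has slope $20u^2$. Thus a point
with $A=1$ is real if and only if $0\leq B\leq\frac{32}{27}$ and
\begin{equation}\label{three}
C\geq C_-(B)\ \text{ if }B\leq1,\qquad C\leq C_0(B),\qquad
C\geq C_+(B)\ \text{ if }B>1.
\end{equation}
Comparing slopes gives $C_+\geq C_-$ for $B\geq1$. The function $C_0$ is convex,
so it lies below its chord. Hence every real point with $A=1$ satisfies
\begin{equation}\label{outer}
0\leq C_-(B)\leq C\leq\tfrac{32}3B .
\end{equation}

By \eqref{lawH}, the point $x\boxplus y$ satisfies
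\[
0\leq B\leq\tfrac{32}{27}(1-3\theta\e)+\tfrac83\theta\e\leq\tfrac{32}{27}.
\]
The next three lemmas verify \eqref{three} for this point, and so prove the
theorem for $H_3$. We use the following form of \eqref{lawH}. If
$s_1=s-\frac23(1-\theta^2)$ and $s_2=s-\frac23(1-\e^2)$, then
\begin{equation}\label{key}
C-20Bs+20s^2=(C_1-20B_1s_1)+(C_2-20B_2s_2)
+20\bigl(s-\tfrac43\theta\e\bigr)^2 .
\end{equation}

\begin{lem}
If $B\leq1$, then $C\geq C_-(B)$.
\end{lem}
\begin{proof}
The maximum defining $C_-(B)$ is attained at $u=-\sqrt s$ with
$s\leq(\tau-1)^2<\frac12$. We must show that \eqref{key} is at least
$-8s^{5/2}$. We have $s_2<0$, so the second term is nonnegative. If $s_1\leq0$,
so is the first term. If $s_1>0$, the first term is at least
$-20\theta s_1^2-8s_1^{5/2}$, by \eqref{outer} and homogeneity. This suffices,
because $s_1\leq s-\frac43\theta\e$.
\end{proof}

\begin{lem}
We have $C\leq C_0(B)$.
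\end{lem}
\begin{proof}
Choose $0\leq u\leq\frac43\theta$ with $C_1\leq8u^5-20\theta u^4+20B_1u^2$. Put
\[
h=\tfrac23(1-\theta^2)=\tfrac23\e(1+\theta),\qquad v=\sqrt{u^2+h}.
\]
Then $\e\leq h\leq\frac12$ and $v\leq\frac43$. We use \eqref{key} with $s=v^2$,
together with $C_2\leq\frac{32}3\e^2B_2$ and $0\leq B_2\leq\frac{32}{27}\e^3$.
This gives $\varphi_B(v)-C\geq G$, where
\begin{align*}
G&=8v^5-8u^5-20\e u^4-\tfrac{80}3\e^2u^2-\tfrac{80}9\e^4
-\tfrac{32}{27}\e^3\max(Z,0),\\
Z&=\tfrac{40}3\theta^2-\tfrac83\e^2-20u^2 .
\end{align*}
We show that $G\geq0$.

Suppose first that $Z\leq0$. We have
\[
8v^5-8u^5=20u^3h+15uh^2+(v-u)^3(8v^2+9uv+3u^2).
\]
The last factor is at least $5(u+v)^2$. So the last term is at least
$5h^3/(u+v)\geq10\e^3(\sqrt{u^2+1/2}-u)$. Since $h-\e u\geq\frac23\e^2$, we also
have
\[
20u^3(h-\e u)+15uh^2-\tfrac{80}3\e^2u^2
\geq\e^2u\bigl(\tfrac{40}3(u-1)^2+\tfrac53\bigr)\geq\tfrac{10}3\e^3u .
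\]
Therefore $G\geq\e^3(10\sqrt{u^2+1/2}-\frac{20}3u-\frac{40}9)$. This is positive,
because $\sqrt{u^2+1/2}\geq\frac23u+\frac12$ by the Cauchy--Schwarz inequality.

Suppose next that $Z>0$. Then $u<\frac56\theta$, so $h-\e u\geq\e/2$. The
inequality $v^5\geq u^5+\frac52u^3h+h^{5/2}$, which follows by differentiating
in $h$, gives
\[
G\geq8h^{5/2}+\Bigl[10\e u^3-\tfrac{80}3\e^2\bigl(1-\tfrac89\e\bigr)u^2\Bigr]
-\e^3\bigl(\tfrac{80}9\e+\tfrac{1280}{81}\theta^2-\tfrac{256}{81}\e^2\bigr).
\]
The minimum of the square bracket over $u\geq0$ is
$-\frac{20480}{729}\e^4(1-\frac89\e)^3$. It is at least $-\frac{10}3\e^3$, since
$\e(1-\frac89\e)^3\leq\frac{243}{2048}$. Put $\eta=\frac12-\e$. Then
\[
8h^{5/2}\e^{-3}=8\sqrt2\,\bigl(1+\tfrac23\eta\bigr)^{5/2}(1-2\eta)^{-1/2}
\geq8\sqrt2\,\bigl(1+\tfrac83\eta\bigr)\geq11+30\eta .
\]
As $0\leq\eta<\frac12$, we conclude that
\[
G\e^{-3}\geq11+30\eta-\tfrac1{81}(886+816\eta+1024\eta^2)>0. \qedhere
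\]
\end{proof}

\begin{lem}
If $B>1$, then $C\geq C_+(B)$.
\end{lem}
\begin{proof}
Let $(b',c')$ and $(b'',c'')$ be the values of $(b,c)$ at $x/|x|$ and $y/|y|$.
Then $b=\theta^3b'+\e^3b''$ and $c=\theta^5c'+\e^5c''$. We have
$b''\leq\frac8{27}$, and $c''\geq-9$ by \eqref{outer}. The assumption means that
$b>\frac19$. Since $\theta^3+\frac83\e^3\leq1$, it forces $b'>\frac19$.
The function $C_0(B)-\frac{40}3B$ increases for $B\geq1$. So $c'$ is at most the
value of $c$ at the point $u=\frac43$ of the curve, which is $\frac{320}{81}$.

On the plane $A=1$ we have $C-\varphi_B(u)=c-\lambda b+\mu$, where
\[
\lambda=20u^2-\tfrac{40}3,\qquad
\mu=\tfrac{128}{27}-\tfrac{160}9u^2+20u^4-8u^5 .
\]
By \eqref{three} there is $u\in[\frac43,\tau]$ with $c'-\lambda b'+\mu\geq0$.
On this interval $0<\lambda<40$ and $d\mu/du=40u(2u^2-u^3-\frac89)>0$. Hence
$\mu\geq\frac{640}{243}\geq\frac23c'$. For this $u$ we get
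\begin{align*}
c-\lambda b+\mu
&=\theta^3(c'-\lambda b'+\mu)+\mu(1-\theta^3)-\theta^3(1-\theta^2)c'
+\e^3(\e^2c''-\lambda b'')\\
&\geq\mu\bigl(1-\tfrac52\theta^3+\tfrac32\theta^5\bigr)-15\e^3\\
&=\mu\e^2\bigl(1+2\theta+3\theta^2+\tfrac32\theta^3\bigr)-15\e^3\\
&\geq\e^2\bigl(\tfrac{640}{243}\cdot\tfrac{47}{16}-\tfrac{15}2\bigr)>0. \qedhere
\end{align*}
\end{proof}

\section{The theorem of Walsh for $F_4$}

\subsection{Invariants and the bilinear form}
Let $V=\RR^4$. The long mirrors are $x_i=\pm x_j$. The short mirrors are $x_i=0$
and $x_1\pm x_2\pm x_3\pm x_4=0$. Let $e_j$ be the elementary symmetric
functions of the $x_i^2$, and put
\[
u=A^2-4e_2+8\sqrt{-3}\,x_1x_2x_3x_4,\qquad B=A^3-4Ae_2+24e_3 .
\]
The group $W$ acts on $u$ through the group of order $6$ generated by the cube
roots of unity and complex conjugation. The polynomials $A$, $B$, $P=|u|^2$ and
$Q=\mathrm{Re}\,u^3$ are basic invariants. The product of the short positive
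roots is a multiple of $\mathrm{Im}\,u^3$, and $(\mathrm{Im}\,u^3)^2=P^3-Q^2$.

The vectors $(1,0,0,0)$, $(1,1,0,0)$, $(1,1,1,0)$ and $(2,1,1,0)$ represent the
edges of a chamber. At the corresponding unit vectors every invariant has a
radial gradient, and
\begin{equation}\label{edges}
(u,B)=(1,1),\quad(0,0),\quad(-\tfrac13,\tfrac59),\quad(0,\tfrac49).
\end{equation}
We have
\begin{equation}\label{IF}
\begin{aligned}
I(u,u)&=16A\bar u,& I(u,\bar u)&=16B,\\
I(u,B)&=16A^2u+8\bar u^2,\qquad& I(B,B)&=16A^2B+20AP.
\end{aligned}
\end{equation}
The first line is a direct computation. By equivariance, $I(u,B)$ is a
combination of $A^2u$ and $\bar u^2$, and $I(B,B)$ is a combination of $A^5$,
$A^2B$ and $AP$. The coefficients are found by evaluating at \eqref{edges}.

There is an isometry of $V$ which exchanges the long and the short mirrors. It
exchanges the first two edges and the last two. By \eqref{edges} it therefore
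takes $B$ to $A^3-B$, and $P$ to $A^4-2AB+P$. Combining this with $P\geq0$ and
$|I(u,u)|\leq I(u,\bar u)$, we see that on $V\setminus\{0\}$
\begin{equation}\label{range}
0\leq\rho\leq\beta\leq\tfrac12(1+\rho^2),\qquad\beta\leq1,
\qquad\text{where }\rho=\frac{\sqrt P}{A^2},\quad\beta=\frac B{A^3}.
\end{equation}

\subsection{Cumulants for $F_4$}
Write $D=k_lD_l+k_sD_s$ according to the two classes of roots, and put
\[
\sigma=\frac{k_s}{k_l+k_s}\in(0,1),\qquad\beta_0=\frac{1+\sigma}3 .
\]
We have $D_le_j=2(5-j)(4-j)e_{j-1}$. Hence $D_lA=24$, $D_lB=24A^2$ and
$D_lu=0$. Next, $D_s=I(\log|\mathrm{Im}\,u^3|,\cdot)$. By \eqref{IF} it takes
$A,B,P,Q$ to $24$, $48A^2$, $48B$, $72AP$. So $D$ is proportional to
\[
\p_A+(1+\sigma)A^2\p_B+2\sigma B\,\p_P+3\sigma AP\,\p_Q .
\]
For any constant $\nu$, the equations
\begin{equation}\label{cumF}
\begin{split}
B&=b+\beta_0A^3,\qquad P=p+2\sigma Ab+\tfrac12\sigma\beta_0A^4,\\
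Q&=q+\nu b^2+\tfrac32\sigma A^2p+2\sigma^2A^3b+\tfrac14\sigma^2\beta_0A^6
\end{split}
\end{equation}
define generators $b,p,q$ of $\ker D$.

\begin{prop}
The invariants $A,b,p,q$ are cumulants for
\[
\nu=\frac{3\sigma^2(7-5\sigma)}{2(1+\sigma)(2-\sigma)} .
\]
\end{prop}
\begin{proof}
The space $\ker D$ has dimension $1$ in the degrees $6$ and $8$, so $b$ and $p$
are cumulants. In degree $12$ it is spanned by $q$ and $b^2$, so $q$ is a
cumulant for some $\nu$. For this $\nu$ we have $D_bq=0$. By Proposition
\ref{metric}, the monomial $A^5b$ does not occur in $I(b,q)$, written in
$A,b,p,q$. Neither does it occur in $I(B,q)=I(b,q)+72\beta_0A^2q$.

We put $A=1$ and compute modulo $(p,q,b^2)$. By \eqref{IF},
\[
I(B,A)=12B,\qquad I(B,P)=32P+16Q,\qquad I(B,Q)=48Q+24P^2 .
\]
Applying $I(B,\cdot)$ to the three equations \eqref{cumF} in turn, we find
\begin{align*}
I(B,b)&\equiv\beta_0(4-2\sigma)+(4+28\sigma)b,\qquad
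I(B,p)\equiv40\sigma(1-\sigma)b,\\
I(B,q)&\equiv\bigl(\sigma^2(14-10\sigma)-2\nu\beta_0(4-2\sigma)\bigr)b .
\end{align*}
The vanishing of the last coefficient gives the stated value.
\end{proof}

After a dilation we may assume that $A_1A_2=1$. Adding the cumulants in
\eqref{cumF}, we obtain
\begin{equation}\label{lawF}
\begin{split}
P&=P_1+P_2+2\sigma(A_2B_1+A_1B_2)+\sigma(1+\sigma),\\
Q&=Q_1+Q_2+3\sigma(P_1+P_2)+\tfrac32\sigma(A_2^2P_1+A_1^2P_2)\\
&\qquad+3\sigma^2(A_2B_1+A_1B_2)+R .
\end{split}
\end{equation}
Here
\begin{align*}
R&=2\nu(\beta_1-\beta_0)(\beta_2-\beta_0)+2\sigma^2(\beta_1+\beta_2)
+\sigma^2\beta_0\\
&=2\sigma^3+c_1\beta_1\beta_2+c_0(1-\beta_1)(1-\beta_2),
\end{align*}
with
\[
c_1=\frac{3\sigma^2(3-\sigma)}{1+\sigma},\qquad
c_0=\frac{3\sigma^2(1-\sigma)}{2-\sigma}.
\]
These constants satisfy
\begin{equation}\label{const}
c_1\leq3\sigma,\qquad c_1\leq4\sigma^{3/2},\qquad
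c_0-\tfrac32\sigma^2+\sigma^3=\frac{\sigma^3(1-2\sigma)}{2(2-\sigma)}
\leq\frac{\sigma^{3/2}}{24}.
\end{equation}
The first inequality amounts to $(1-\sigma)^2\geq0$. With $t=\sqrt\sigma$, the
second one amounts to
$3t^3+4t^2-9t+4=(t-\frac23)^2(3t+8)+\frac t3+\frac49\geq0$.
The third one follows from $\sigma(1-2\sigma)\leq\frac18$.

\subsection{Positivity of the discriminant}

\begin{lem}\label{disc}
At the point $x\boxplus y$ we have $Q^2\leq P^3$.
\end{lem}
\begin{proof}
Put $r_i=\sqrt{P_i}=A_i^2\rho_i$, so that $|Q_i|\leq r_i^3$. By \eqref{lawF} and
$R\geq0$ we have $Q\geq-r_1^3-r_2^3\geq-P^{3/2}$.

For the upper bound we put
\begin{gather*}
g_i=A_i^2(\beta_i-\rho_i)\geq0,\qquad g=g_1+g_2,\qquad w=r_1+r_2,\\
s=w+\sigma,\qquad h=\sigma+2\sigma g-2r_1r_2,\qquad
E=(1-\rho_1)(1-\rho_2).
\end{gather*}
By \eqref{range} and $A_1A_2=1$,
\[
4g_1g_2\leq E\leq1,\qquad(1-\beta_1)(1-\beta_2)\leq E,\qquad
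(r_1+g_1)(r_2+g_2)=\beta_1\beta_2 .
\]
The equations \eqref{lawF} give $P=s^2+h$ and
\[
Q\leq r_1^3+r_2^3+3\sigma(r_1^2+r_2^2)+\tfrac32\sigma(\rho_1r_1+\rho_2r_2)
+3\sigma^2(w+g)+R .
\]
Hence $Y=s^3+\frac32sh-Q$ satisfies
\[
Y\geq\sigma^3+\tfrac32\sigma^2+3\sigma(r_1r_2+wg)
+\tfrac32\sigma\sum_{i=1}^2r_i(1-\rho_i)-R .
\]
We have $3\sigma(r_1r_2+wg)\geq c_1(\beta_1\beta_2-g_1g_2)$ and
$1-\rho_i\geq E$. With \eqref{const} this yields
\begin{equation}\label{Y}
Y\geq\tfrac32\sigma wE-\sigma^{3/2}\bigl(4g_1g_2+\tfrac1{24}E\bigr).
\end{equation}

Suppose that $w\geq\frac34\sqrt\sigma$. Then
$Y\geq(\frac98-\frac{25}{24})\sigma^{3/2}E\geq0$. By convexity
$P^{3/2}\geq s^3+\frac32sh\geq Q$.

Suppose that $w<\frac34\sqrt\sigma$. Put $g'=\min(g,1)$ and
$H=\frac7{10}+2g'$. Then $s^2\leq\frac{49}{16}\sigma$, and $h\geq\sigma H$
because $2r_1r_2\leq w^2/2\leq\frac9{32}\sigma$. By Taylor's formula,
\[
P^{3/2}-s^3-\tfrac32sh\geq\frac{3h^2}{8\sqrt{s^2+h}}
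\geq\frac{3\sigma^{3/2}H^2}{8\sqrt{49/16+H}}
\geq\tfrac3{20}\sigma^{3/2}H^2\geq\sigma^{3/2}\bigl(\tfrac7{100}+g'^2\bigr).
\]
On the other hand $4g_1g_2\leq g'^2$, so \eqref{Y} gives
$Y\geq-\sigma^{3/2}(g'^2+\frac1{24})$. Adding the two estimates, we get
$P^{3/2}>Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walsh} for $F_4$]
The set $U=\Omega^\circ\boxplus\Omega^\circ$ is open and connected in $X$. On it
$P^3-Q^2\geq0$, by Lemma \ref{disc}. Since $P$ and $Q$ belong to a coordinate
system, $P^3-Q^2$ takes negative values near each of its zeros. So the short
factor of the discriminant has no zero on $U$. The isometry which exchanges the
two classes of mirrors replaces $\sigma$ by $1-\sigma$, so the long factor has
no zero on $U$ either. Taking one summand small, we see that $U$ meets
$\Omega^\circ$. Hence $U\subset\Omega^\circ$, and the theorem follows by passing
to closures.
\end{proof}

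\appendix
\section{Failure of the multiplicative analogue for $G_2$}

Let $\mathbb T=\{(t_1,t_2,t_3):|t_i|=1,\ t_1t_2t_3=1\}$. We realize $G_2$ with
the short roots $t_i^{\pm1}$ of squared length $2$ and the long roots $t_i/t_j$
of squared length $6$. The Jacobi polynomial $P_\lambda$ of Heckman and Opdam
(see \cite{HS}) is the invariant eigenfunction of
$\Delta+\sum_{\alpha>0}k_\alpha\coth(\alpha/2)\p_\alpha$ which equals the orbit
sum of $e^\lambda$ plus terms lower in the dominance order. A
\emph{positive product formula} is a family of probability measures $\mu_{x,y}$
on $\mathbb T$ with
$P_\lambda(x)P_\lambda(y)=P_\lambda(1)\int P_\lambda\,d\mu_{x,y}$ for all
$\lambda$. For positive results of this kind see \cite{BZ,RR}.

\begin{prop}
Let $0<s<1$. For all sufficiently large $N$, the Jacobi polynomials of type
$G_2$ with $k_s=sN$ and $k_l=N$ have no positive product formula.
\end{prop}
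\begin{proof}
Put $Z=t_1+t_2+t_3$. The orbit sums of the short and of the long roots are
$m_s=Z+\bar Z$ and $m_l=|Z|^2-3$. After division by $N$, the operator above tends
to a derivation $D$ with
\[
Dm_s=(4s+6)m_s+12s,\qquad Dm_l=(6s+12)m_l+12sm_s+36 .
\]
This derivation is triangular on the orbit sums, and its eigenvalues increase
strictly along the dominance order. Hence the $P_\lambda$ tend to the monomials
in
\[
F_1=m_s+\frac{6s}{2s+3},\qquad
F_2=m_l+\frac{6s}{s+3}\,m_s+\frac{6(2s^2+s+3)}{(s+2)(s+3)} .
\]
Let $x=(\omega,\omega,\omega)$ with $\omega=e^{2\pi\sqrt{-1}/3}$. For
$\chi_i=F_i/F_i(1)$ we have $\chi_1(x)=-1/(2s+2)$ and $\chi_2(x)=(s+1)^{-2}$.

Suppose that $\mu_{x,x}$ exists for arbitrarily large $N$. With respect to a weak
limit of these measures, each $\chi_i$ has mean $\chi_i(x)^2$ and variance $0$.
So there is $z\in\mathbb T$ with $\chi_i(z)=\chi_i(x)^2$ for $i=1,2$. Solving
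these equations gives
\[
Z+\bar Z=\frac{3(1-2s)}{2(s+1)},\qquad|Z|^2=\frac{9(s^2-s+1)}{(s+1)^2}.
\]
At $z$ we would therefore have
\[
\prod_{i<j}|t_i-t_j|^2=27-18|Z|^2-|Z|^4+4(Z^3+\bar Z^3)
=\frac{729\,(s-1)}{2\,(s+1)^4}<0,
\]
which is absurd.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} O. Arizmendi and D. Perales, \emph{Cumulants for finite free
convolution}, J. Combin. Theory Ser. A \textbf{155} (2018).
\bibitem{BZ} D. Bakry and O. Zribi, \emph{Hypergroup properties for the deltoid
model}, arXiv:1503.07120.
\bibitem{D1} C. F. Dunkl, \emph{Differential-difference operators associated to
reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989).
\bibitem{D2} C. F. Dunkl, \emph{Integral kernels with reflection group
invariance}, Canad. J. Math. \textbf{43} (1991).
\bibitem{GM} V. Gorin and A. W. Marcus, \emph{Crystallization of random matrix
orbits}, Int. Math. Res. Not. (2020).
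\bibitem{GrM} A. Gribinski and A. W. Marcus, \emph{A rectangular additive
convolution for polynomials}, Comb. Theory \textbf{2} (2022).
\bibitem{H} G. J. Heckman, \emph{A remark on the Dunkl differential-difference
operators}, in: Harmonic analysis on reductive groups, Birkh\"auser, 1991.
\bibitem{HS} G. Heckman and H. Schlichtkrull, \emph{Harmonic analysis and
special functions on symmetric spaces}, Academic Press, 1994.
\bibitem{K} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, 1884,
Part II, Chapter IV.
\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Finite free
convolutions of polynomials}, Probab. Theory Related Fields \textbf{182} (2022).
\bibitem{M} J. Mundo, \emph{A geometric construction of the radial Dunkl and
Heckman--Opdam processes}, arXiv:2611.10190.
\bibitem{O} E. M. Opdam, \emph{Dunkl operators, Bessel functions and the
discriminant of a finite Coxeter group}, Compositio Math. \textbf{85} (1993).
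\bibitem{RR} H. Remling and M. R\"osler, \emph{Convolution algebras for
Heckman--Opdam polynomials derived from compact Grassmannians}, arXiv:0911.5123.
\bibitem{R} M. R\"osler, \emph{A positive radial product formula for the Dunkl
kernel}, Trans. Amer. Math. Soc. \textbf{355} (2003).
\bibitem{VW} M. Voit and J. H. C. Woerner, \emph{Limit theorems for Bessel and
Dunkl processes of large dimensions and free convolutions}, arXiv:2009.13928.
\bibitem{W} J. L. Walsh, \emph{On the location of the roots of certain types of
polynomials}, Trans. Amer. Math. Soc. \textbf{24} (1922).
\bibitem{X} J. Xu, \emph{Rectangular matrix additions in low and high
temperatures}, arXiv:2303.13812.
\end{thebibliography}
\end{document}
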